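# Exact phase diagram and hidden quantum walk of a $\mathcal{PT}$-symmetric generalized Aubry-André model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat analytically the generalized Aubry-André model whose phase diagram was found numerically by Schiffer, Liu, Hu and Wang. Below the $\mathcal{PT}$ threshold, the chain maps onto a unitary quantum walk. This exposes a self-duality and establishes the Anderson transition. For every irrational frequency we obtain the Lyapunov exponent and an exact bandwidth formula, which also gives the measure of the spectrum of the unitary almost Mathieu operator. Above the threshold, a conserved current expels levels from the real axis. We use it to prove that the infinite chain has non-real spectrum, for Diophantine frequencies, nonzero uniform hopping and all but countably many coupling ratios.

*Introduction.*—A Hamiltonian with balanced gain and loss can have a real spectrum if it is invariant under combined parity and time reversal ($\mathcal{PT}$) [1]. Disorder tends to destroy this property, and in a localized chain the threshold for complex eigenvalues can be exponentially small in the length [2]. Chains with asymmetric hopping can escape this fragility when a rescaling of the amplitudes makes them Hermitian [3].

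The standard example of a localization transition in one dimension is the Aubry-André (AA) model [4]. Its transition point, localization length and total bandwidth are known exactly [5–7]. Cedzich, Fillman and Ong introduced a discrete-time counterpart, the unitary almost Mathieu operator, and found its Lyapunov exponent and spectral types [8]. Later work proved localization under explicit arithmetic conditions [9] and determined which gaps are open [10]. Avila's global theory [11] has also given exact Lyapunov exponents for several non-Hermitian quasicrystals [12].

Schiffer, Liu, Hu and Wang proposed a non-Hermitian AA model in which the $\mathcal{PT}$ transition and the Anderson transition are separate [13]. By diagonalizing finite rings they found a straight $\mathcal{PT}$ boundary, a circular localization boundary and a critical ray. To our knowledge these findings have remained numerical. Here we derive the boundaries, connect the model to the walk of Ref. [8], and compute the bandwidth of both. The proofs are in Secs. A–E of the Supplemental Material.

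*Generalized AA model.*—The single-particle Hamiltonian of Ref. [13] is

$$(H\psi)_j=t_{j-1}\psi_{j-1}+t_{j+1}\psi_{j+1}+2V\cos x_j\,\psi_j, \tag{1}$$

where $x_j=\omega j+\varphi$, $\omega=2\pi\beta$, $t_j=\tau(x_j)$ and $\tau(x)=t+i\gamma\sin x$. We take $t\ge0$ and $V,\gamma>0$ (called $V_0,\gamma_0$ there), and define

$$R=\sqrt{t^2+\gamma^2},\qquad a=\sqrt{V^2-\gamma^2},\qquad E_*=2VR/\gamma . \tag{2}$$

For $\gamma>V$, $a$ is imaginary. On the infinite chain $\beta$ is irrational, and the spectrum $\Sigma$ does not depend on $\varphi$. We call $\beta$ Diophantine if $|\sin\pi\beta j|\ge\kappa|j|^{-\sigma}$ for some $\kappa>0$, $\sigma\ge1$ and all $j\ne0$. The golden mean is an example.

With $(e^{i\hat p}\psi)_j=\psi_{j+1}$ and $b_\pm(p)=V\pm\gamma\cos p$, we have

$$H=2t\cos\hat p+b_+(\hat p)e^{i\hat x}+b_-(\hat p)e^{-i\hat x}. \tag{3}$$

The ansatz $\psi_j=e^{ikj}\sum_n\phi_ne^{inx_j}$ therefore gives a dual chain with real coefficients,

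$$E\phi_n=2t\cos p_n\,\phi_n+b_+(p_n)\phi_{n-1}+b_-(p_n)\phi_{n+1},\qquad p_n=k+n\omega . \tag{4}$$

On a ring with $\beta=M/N$ in lowest terms and $\psi_{j+N}=e^{iNk}\psi_j$, we find a relation of Chambers type [14]:

$$\begin{aligned}\det(E-H)={}&P_N(E)-2s_N\cos Nk-2v_N\cos N\varphi\\&+2(\gamma/2)^N\cos Nk\,\big[e^{-iN\varphi}+(-1)^Ne^{iN\varphi}\big].\end{aligned} \tag{5}$$

Here $P_N$ is a real monic polynomial independent of $k$ and $\varphi$, and

$$s_N=\Big(\frac{t+R}2\Big)^N+\Big(\frac{t-R}2\Big)^N,\qquad v_N=\Big(\frac{V+a}2\Big)^N+\Big(\frac{V-a}2\Big)^N .$$

Put $c_x=(t+R)/2$, $c_p=(V+a)/2$ and $C=\max(c_x,|c_p|)$.

Equation (5) accounts for the even-odd effect reported in Ref. [13]. For even $N$ the polynomial is real for every $\varphi$, so the eigenvalues are real or come in conjugate pairs. For odd $N$ there is one imaginary term. It is exponentially smaller than $C^N$ except on the ray $\{t=0,\ \gamma\ge V\}$.

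As $M/N$ tends to any irrational $\beta$, the limit

$$g(E)=\lim \frac1N\ln\max\big(1,|P_N(E)|/C^N\big) \tag{6}$$

exists. Ring eigenvalues accumulate only on $\mathcal K=\{g=0\}$. This set lies in $\Sigma$, and equals $\Sigma$ when $t>0$. It has logarithmic capacity $C$. The density of states $\mu$, averaged over $k$ and $\varphi$, is its equilibrium measure.

*$\mathcal{PT}$-broken phase.*—For every irrational $\beta$ and every $t\ge0$,

$$|\mathrm{Im}\,E|\le2\sqrt{\max(0,\gamma^2-V^2)}\qquad(E\in\mathcal K). \tag{7}$$

Thus $\mathcal K$ is real for $\gamma\le V$. In this range even rings have exactly real spectra.

For $\gamma>V$ the dual hoppings change sign. This alone does not force complex energies: the two-site ring has a real spectrum for all $\gamma$. The mechanism is a conservation law. At $k=0$ and real $E$, every solution of Eq. (4) carries a conserved current $J$, with

$$4V\gamma J=4(\gamma^2-V^2)|y_0|^2+\gamma^2(E_*^2-E^2)|\phi_0|^2, \tag{8}$$

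where $y_n=t\phi_n+\frac\gamma2(\phi_{n-1}-\phi_{n+1})$. The current must vanish for a decaying solution, and also on a periodic ring with $N\varphi\notin\pi\mathbb Z$. But the right side is positive definite when $\gamma>V$ and $|E|<E_*$.

Such a ring therefore has no real eigenvalue in $(-E_*,E_*)$, provided no $b_\pm(n\omega)$ vanishes. On an even ring, all the levels inside this window leave the real axis together at $\gamma=V$.

The breaking survives in the thermodynamic limit. Suppose that $\beta$ is Diophantine, $t>0$, $\gamma>V$, and

$$V/\gamma\ne|\cos\pi\beta n|\quad\text{for all integers }n. \tag{9}$$

Then $\Sigma$ is not contained in the real line, and $\int|\mathrm{Im}\,E|\,d\mu>0$. The indicator $I_{\mathcal{PT}}=\sum_m|\mathrm{Im}\,E_m|$ of Ref. [13], averaged over $k$ and $\varphi$, thus grows in proportion to $N$.

*Localization.*—Let $L$ and $\tilde L$ be the Lyapunov exponents of Eqs. (1) and (4). For every irrational $\beta$ and every complex $E$,

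$$L(E)=g(E)+\ln(C/c_x),\qquad \tilde L(E)=g(E)+\ln(C/|c_p|). \tag{10}$$

On $\mathcal K$ this gives

$$L=\ln\frac{V+\sqrt{V^2-\gamma^2}}{t+\sqrt{t^2+\gamma^2}}\quad(R<V),\qquad L=0\quad(R\ge V). \tag{11}$$

The exponent does not depend on energy, so there is no mobility edge. Near the circle $R=V$ we have $L\simeq(V-R)/t$ for $t>0$, whereas $L\simeq\sqrt{2(V-\gamma)/\gamma}$ for $t=0$. The critical exponent of the length $1/L$ is therefore $1$ along the arc and $1/2$ at its endpoint.

For $R>V$ and $t>0$, the chain has no normalizable eigenstate at any phase or irrational frequency. This covers the entire broken phase away from the ray.

To determine the eigenstates for $\gamma<V$, set $\lambda_1=\gamma/V$, $\lambda_2=\gamma/R$ and $\lambda_i'=\sqrt{1-\lambda_i^2}$. On $\ell^2(\mathbb Z)\otimes\mathbb C^2$ define two Hermitian involutions,

$$\begin{aligned}\Gamma_1&=\lambda_1'\sigma_x+\lambda_1\sin\hat p\,\sigma_y+\lambda_1\cos\hat p\,\sigma_z,\\ \Gamma_2&=\lambda_2\cos\hat x\,\sigma_x-\lambda_2\sin\hat x\,\sigma_y+\lambda_2'\sigma_z .\end{aligned} \tag{12}$$

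Their product $W=\Gamma_1\Gamma_2$ is unitarily equivalent to the unitary almost Mathieu operator with couplings $\lambda_1,\lambda_2$. For Diophantine $\beta$ we construct an analytic, nowhere vanishing function $G(p)$ such that $h_\varphi=G(\hat p)^{-1}HG(\hat p)$ is Hermitian and

$$h_\varphi\oplus h_{-\varphi}\cong\frac{E_*}2\,(W+W^\dagger). \tag{13}$$

The identity $\Sigma=E_*\,\mathrm{Re}\,\mathrm{spec}\,W$ holds for every irrational $\beta$. The duality $\lambda_1\leftrightarrow\lambda_2$ of the walk becomes $V\leftrightarrow R$ at fixed $\gamma$, and the circle of Ref. [13] is its self-dual line.

Equation (13) lets us import three theorems on $W$, namely Theorem 1.1 of Ref. [9] and parts (a) and (e) of Theorem 2.2 of Ref. [8]. For $\gamma<V$ and Diophantine $\beta$ they give the following.

- If $R<V$, then $H$ has a Riesz basis of exponentially localized eigenstates. This holds whenever $|n|^{-1}\ln|\sin(\varphi+\pi\beta n)|\to0$ as $|n|\to\infty$, and hence for almost every $\varphi$.
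- If $R=V$, then $h_\varphi$ has purely singular continuous spectrum for all but countably many $\varphi$.
- If $R>V$, then $h_\varphi$ has purely absolutely continuous spectrum for almost every $\beta$ and $\varphi$.

In summary, under the conditions stated above: (1) the $\mathcal{PT}$ threshold is $\gamma=V$; (2) below it, the chain is equivalent to a unitary walk and has an Anderson transition at $R=V$; (3) the Lyapunov exponent is given by Eq. (11); (4) the broken phase has no localized states for $t>0$.

*Bandwidth and critical lines.*—By Eq. (10), both exponents vanish on $\mathcal K$ exactly when $c_x=|c_p|$. This happens on the arc $R=V$ and on the ray $\{t=0,\ \gamma\ge V\}$. These are the two sets on which Ref. [13] observed multifractal states.

The collapse of the spectrum at the arc can be computed exactly. For every irrational $\beta$ and $0<\lambda_1,\lambda_2<1$, the spectrum of the walk has arc length

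$$|\mathrm{spec}\,W|=4\,|\arcsin\lambda_1-\arcsin\lambda_2| . \tag{14}$$

The case $\lambda_1=\lambda_2$ is due to Ref. [8]. We are not aware of an earlier result for unequal couplings in this range. For the chain with $t>0$ and $\gamma<V$, Eq. (14) becomes

$$\int_\Sigma\frac{dE}{\sqrt{E_*^2-E^2}}=2\left|\arcsin\frac\gamma V-\arcsin\frac\gamma R\right| . \tag{15}$$

The right side is independent of the frequency. To leading order in $\gamma$, Eq. (15) reduces to the AA formula $|\Sigma|=4|V-t|$ [4,6,7].

*Experimental realization.*—The walk $W$ has been implemented with photons [15]. By Eq. (13), its quasienergies $\vartheta$ give the levels $E=E_*\cos\vartheta$ of the chain. The spectrum and localization transition of the symmetric phase can therefore be studied without gain or loss.

*Conclusion.*—We have derived the phase boundaries of the model of Ref. [13], identified its symmetric phase with a quantum walk, and obtained its Lyapunov exponent and bandwidth. Our proof of non-real spectrum for the infinite chain does not cover $t=0$, non-Diophantine frequencies, or the countably many ratios excluded by Eq. (9). We have not computed the multifractal exponents on the critical lines.

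## Supplemental Material

### A. Characteristic polynomial and Lyapunov exponents

*Rings.* Consider a tridiagonal ring with twist $e^{i\vartheta}$ whose $j$th row has entries $l_j,d_j,u_j$. Its characteristic polynomial is

$$\mathrm{tr}\prod_{j=N}^{1}\begin{pmatrix}E-d_j&-l_j\\u_j&0\end{pmatrix}-e^{i\vartheta}\prod_ju_j-e^{-i\vartheta}\prod_jl_j . \tag{A1}$$

The trace depends on the hoppings only through the products $u_jl_{j+1}$. For $H^T$ and for Eq. (4), the matrices are

$$\mathcal A(x)=\begin{pmatrix}E-2V\cos x&-\tau(x)\\\tau(x)&0\end{pmatrix},\qquad \mathcal B(p)=\begin{pmatrix}E-2t\cos p&-b_+(p)\\b_-(p)&0\end{pmatrix}.$$

The transfer matrix $A=\mathcal A/\tau$ propagates $t_j\psi_j$, and $\mathcal B/b_-$ propagates $\phi_n$. The dual ring has $\phi_{n+N}=e^{-iN\varphi}\phi_n$. Writing $\mathcal A_N,\mathcal B_N$ for the products around the ring, we get

$$\det(E-H)=\mathrm{tr}\,\mathcal A_N-2\cos Nk\prod t_j=\mathrm{tr}\,\mathcal B_N-e^{iN\varphi}\prod b_+-e^{-iN\varphi}\prod b_- . \tag{A2}$$

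Put $r=\gamma/(2c_x)$ and $\rho=\gamma/(2c_p)$, so that $r,|\rho|\le1$. Then

$$\tau=c_x(1-re^{-ix})(1+re^{ix}),\qquad b_\pm=c_p(1\pm\rho e^{ip})(1\pm\rho e^{-ip}). \tag{A3}$$

Multiplying over the $N$th roots of unity gives

$$\begin{aligned}\prod t_j&=c_x^N\big(1-r^Ne^{-iN\varphi}\big)\big(1-(-r)^Ne^{iN\varphi}\big),\\ \prod b_\pm&=c_p^N\big(1-(\mp\rho)^Ne^{iNk}\big)\big(1-(\mp\rho)^Ne^{-iNk}\big).\end{aligned}$$

Let $P_N$ be the average of $\mathrm{tr}\,\mathcal B_N$ over $k$. Averaging Eq. (A2) over $k$, and separately over $\varphi$, yields

$$\mathrm{tr}\,\mathcal A_N=P_N-2v_N\cos N\varphi,\qquad \mathrm{tr}\,\mathcal B_N=P_N-2s_N\cos Nk . \tag{A4}$$

This proves Eq. (5).

For even $N$ and $\gamma<V$ we have $b_\pm>0$ and $\prod b_+=\prod b_-$. A positive diagonal rescaling, as in Ref. [3], then makes the dual ring Hermitian. Reality at $\gamma=V$ follows by continuity.

*Exponents.* We use two theorems on analytic quasiperiodic matrix products.

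- The top Lyapunov exponent is jointly continuous in the frequency and the matrix function at irrational frequencies, even if the determinant has zeros [16].
- An $SL(2,\mathbb C)$ product at irrational frequency is uniformly hyperbolic if its exponent is positive and unchanged by small imaginary shifts of the phase [11].

At frequency $M/N$, the exponent is $1/N$ times the phase average of the logarithm of the spectral radius. For a $2\times2$ matrix this radius is within a factor of two of $\max(|\mathrm{tr}|,|\det|^{1/2})$. By Eq. (A4) and Jensen's formula, the exponents of $\mathcal A$ and $\mathcal B$ are, up to $O(1/N)$,

$$\frac1N\ln\max(|P_N|,|v_N|,c_x^N)\quad\text{and}\quad\frac1N\ln\max(|P_N|,|s_N|,|c_p|^N).$$

Both equal $N^{-1}\ln\max(|P_N|,C^N)+O(1/N)$. Indeed, $|v_N|$ is comparable to $|c_p|^N$ unless $\gamma>V$, in which case $|c_p|=\gamma/2\le c_x$. Likewise $|s_N|$ is comparable to $c_x^N$ unless $t=0$, in which case $c_x\le|c_p|$.

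By the continuity theorem, Eq. (6) converges locally uniformly and both exponents tend to $g+\ln C$. Subtracting the means $\ln c_x$ of $\ln|\tau|$ and $\ln|c_p|$ of $\ln|b_-|$ proves Eq. (10). Since $y+\sqrt{y^2-\gamma^2}$ increases for $y\ge\gamma$, Eq. (11) follows.

*Density of states.* The zeros of $P_N$ are the ring eigenvalues at $\cos Nk=\cos N\varphi=0$, so they are uniformly bounded. Hence $g=\ln|E/C|+o(1)$ at infinity.

Near a point with $g>0$, the term $P_N$ dominates Eq. (5) for large $N$. There are then no eigenvalues nearby, and $g$ is harmonic. So $g$ is the Green function of $\mathcal K$, and the capacity is $C$.

The logarithmic mean of a polynomial of fixed degree over a torus differs from the logarithm of its largest coefficient by $O(1)$. The average of $N^{-1}\ln|\det(E-H)|$ over $k,\varphi$ therefore tends to $g+\ln C$. This gives $\mu=\nabla^2g/2\pi$, the equilibrium measure.

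*Spectrum.* Let $t>0$ and $g(E)>0$. Then $P_N$ still dominates after a small imaginary shift of $\varphi$, so $L$ is positive and unchanged by the shift. Thus $A$ is uniformly hyperbolic and $E\notin\Sigma$.

Conversely, let $t\ge0$ and $E\notin\Sigma$. The dual chain has the same spectrum, because the $C^*$-algebra generated by $e^{i\hat x}$ and $e^{i\hat p}$ is simple. The columns of both resolvents decay exponentially by the Combes–Thomas estimate. For almost every phase no hopping vanishes, so each chain has a nonzero exponentially decaying solution on a half-line. Each pair of Lyapunov exponents sums to zero. Hence $L,\tilde L>0$, and $g=\min(L,\tilde L)>0$.

*Proof of Eq. (7).* Replace the dual hoppings by $u_n=l_{n+1}=\sqrt{b_-(p_n)b_+(p_{n+1})}$, which leaves the trace in Eq. (A1) unchanged. Each radicand is at least $-\max(0,\gamma^2-V^2)$. Bounding the anti-Hermitian part shows that the eigenvalues of this auxiliary ring lie in the strip (7), for every twist.

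By Jensen's formula, the twist average of the logarithm of the modulus of its characteristic polynomial is the logarithm of the spectral radius of $\mathcal B_N$. Averaging over $k$ and taking the limit shows that $g$ is harmonic on both half-planes outside the strip. It is nonnegative and unbounded on each, so it is strictly positive there.

*Absence of eigenstates.* We follow Delyon's duality argument [17]. For $R>V$ and $t>0$, Eq. (10) gives $\tilde L>0$ at every energy. Suppose that $H\psi=E\psi$ with $\psi\in\ell^2$, and let $\hat\psi(p)=\sum_j\psi_je^{-ipj}$.

For almost every $k$, the sequence $\phi_n=e^{-in\varphi}\hat\psi(k+n\omega)$ solves Eq. (4) and satisfies $\sum_n|\phi_n|^2/(1+n^2)<\infty$. By Oseledets' theorem it must then decay exponentially as $n\to\infty$. Poincaré recurrence forces $\hat\psi=0$ almost everywhere.

### B. Symmetry and conserved current

Transposition is a symmetry of the model: $\tau(\hat x)H=H^T\tau(\hat x)$, where

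$$H^T=2t\cos\hat p+e^{i\hat x}b_+(\hat p)+e^{-i\hat x}b_-(\hat p).$$

In dual coordinates $\tau(\hat x)$ maps $\phi_n$ to $y_n$. So whenever $\phi$ solves Eq. (4),

$$Ey_n=2t\cos p_n\,y_n+b_+(p_{n-1})y_{n-1}+b_-(p_{n+1})y_{n+1}.$$

For $k=0$ and real $E$, the sequence $\bar y_{-n}$ therefore solves the transpose of Eq. (4). It follows that

$$J=b_-(p_n)\,\bar y_{-n}\,\phi_{n+1}-b_+(p_{n+1})\,\bar y_{-n-1}\,\phi_n \tag{B1}$$

is independent of $n$. Using a Wronskian of dual solutions at a symmetric phase is an idea of Puig for the Hermitian model [18].

Equation (4) can be written as $E\phi_n=2\cos p_n\,y_n+V(\phi_{n-1}+\phi_{n+1})$. Combining this with the definition of $y_n$, and putting $e_\pm=\gamma E\pm2tV$, gives

$$2V\gamma\,\phi_{n\pm1}=e_\pm\phi_n\mp2b_\pm(p_n)y_n . \tag{B2}$$

In particular $2b_+(p_1)y_{-1}=e_+\phi_{-1}-2V\gamma\phi_0$. Insert this into Eq. (B1) at $n=0$, and eliminate $\phi_{\pm1}$ with Eq. (B2). The cross terms cancel, leaving

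$$4V\gamma J=4(\gamma^2-V^2)|y_0|^2+(4V^2\gamma^2-e_+e_-)|\phi_0|^2,$$

which is Eq. (8).

If $\phi$ decays in both directions, then $J=0$. On a ring, the shift $n\to n+N$ multiplies Eq. (B1) by $e^{-2iN\varphi}$, so $J=0$ when $N\varphi\notin\pi\mathbb Z$.

In either case, $\gamma>V$ and $|E|<E_*$ force $\phi_0=y_0=0$. Equation (B2) then gives $\phi_{\pm1}=0$. If no $b_\pm(n\omega)$ vanishes, Eq. (4) gives $\phi\equiv0$.

### C. Non-real spectrum for $\gamma>V$

Let $t>0$, let $\beta$ be Diophantine, and define $k_*\in(0,\pi/2)$ by $\cos k_*=V/\gamma$. Condition (9) says that $\sin(\pi\beta j+k_*)\ne0$ for all integers $j$. It also implies $b_\pm(n\omega)\ne0$.

Assume that $\Sigma$ is real. We shall construct a solution that Sec. B forbids.

*Conjugation step.* We use the standard step of KAM reducibility theory [19]. Conjugating $A$ by $\Phi$ means replacing it with $\Phi(x+\omega)^{-1}A(x)\Phi(x)$. For a function with Fourier coefficients $F_j$, put $\|F\|_h=\sum_j\|F_j\|e^{|j|h}$.

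Consider $De^{F(x)}$, where $D\in SL(2,\mathbb C)$ is constant, $\|D\|\le3$, $F$ is traceless and $\|F\|_h\le\epsilon$. Suppose that for $0<|j|\le K$ the maps

$$Y\mapsto e^{ij\omega}D^{-1}YD-Y \tag{C1}$$

on traceless matrices have inverses of norm at most $\Lambda$, where $\Lambda\ge1$ and $\Lambda\epsilon$ is small. Solve

$$D^{-1}Y(x+\omega)D-Y(x)=\sum_{0<|j|\le K}F_je^{ijx}.$$

Then $\|Y\|_h\le\Lambda\epsilon$. Expanding the exponentials shows that conjugation by $e^Y$ gives $D'e^{F'}$, with

$$D'=De^{F_0},\qquad\|F'\|_{h'}=O\big(\Lambda^2\epsilon^2+\epsilon e^{-K(h-h')}\big) \tag{C2}$$

for $0<h'<h$. The step preserves holomorphic dependence on $E$.

*Step 1: the energy $E_*$.* We have $E_*-2V\cos x=(V/r)(1-re^{ix})(1-re^{-ix})$. By Eq. (A3),

$$\frac{E_*-2V\cos x}{\tau(x)}=2\cos k_*\,\frac{1-re^{ix}}{1+re^{ix}},\qquad r<1 .$$

Only nonnegative harmonics occur, as in the models of Gasymov and Sarnak [20]. Substituting $t_j\psi_j=e^{\pm ik_*j}\sum_{m\ge0}f_m^\pm e^{imx_j}$ gives a two-term recursion, with solution

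$$f_m^\pm=r^m\prod_{j=1}^m\frac{\cos[\pi\beta(j-1)]\,\cos[\pi\beta(j-1)\pm k_*]}{\sin(\pi\beta j)\,\sin(\pi\beta j\pm k_*)} . \tag{C3}$$

Call $n$ good if $|\sin(\pi\beta j+k_*)|\ge n^{-\sigma-1}$ for all $|j|\le n$. There are infinitely many good $n$. Otherwise every large $n$ would have a violating index $j_n$, and $|\sin\pi\beta(j_{n+1}-j_n)|\le2n^{-\sigma-1}$. The Diophantine condition would make $j_n$ eventually constant, contradicting Eq. (9).

For Diophantine $\beta$, the first $m$ multiples of $\beta$ have discrepancy $O(m^{-c})$ modulo 1, for some $0<c<1$ [21]. Apply Koksma's inequality [21] to translates of $\ln\max(|2\sin\pi y|,n^{-\sigma-1})$. This function has variation $O(\ln n)$ and mean $O(n^{-\sigma-1})$. For large good $n$, the cutoff leaves the denominators in Eq. (C3) unchanged and can only increase the numerators. Hence

$$|f_m^\pm|\le r^m\exp O(n^{1-c}\ln n)\qquad(m\le n).$$

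Let $n\to\infty$ through good values and set $\delta=e^{-n/\ln n}$. Call a quantity negligible if it is $O(\delta^q)$ for every $q$. Fix $h>0$ with $re^h<1$. Define $f^\pm(x)=\sum_{m=0}^nf_m^\pm e^{imx}$ and

$$\Phi(x)=\begin{pmatrix}f^+(x)&f^-(x)\\e^{-ik_*}f^+(x-\omega)&e^{ik_*}f^-(x-\omega)\end{pmatrix}.$$

Then $\|\Phi\|_h\le\delta^{-o(1)}$. At $E=E_*$, the difference $A(x)\Phi(x)-\Phi(x+\omega)e^{ik_*\sigma_z}$ has norm at most $(re^h)^n\delta^{-o(1)}$, which is negligible.

Taking determinants shows that $\det\Phi(x+\omega)-\det\Phi(x)$ is negligible. Now $\det\Phi$ is a polynomial in $e^{ix}$ of degree at most $2n$, with constant term $2i\sin k_*\ne0$. By the Diophantine condition its other coefficients are negligible.

We may therefore normalize $\Phi$ to have determinant one. For $|E-E_*|<\delta$, it conjugates $A$ to $e^{ik_*\sigma_z}e^F$ with $\|F\|_h\le\delta^{1-o(1)}$. At $E=E_*$, $F$ is negligible.

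*Step 2: normal form near $E_*$.* Fix $q>16$, to be specified below. Apply Eq. (C2) a fixed number of times, with $K=n$ and $\Lambda=O(n^{\sigma+1})$. Then diagonalize the constant part, whose eigenvalues are close to the distinct numbers $e^{\pm ik_*}$. This conjugates $A$ to

$$e^{ik(E)\sigma_z}e^{F},\qquad\|F\|_{h/2}\le\delta^q . \tag{C4}$$

The function $k(E)$ is holomorphic for $|E-E_*|<\delta$. It satisfies $|k-k_*|\le\delta^{1-o(1)}$, and $k(E_*)-k_*$ is negligible. With $k'=k'(E_*)$, Cauchy's estimate gives

$$k(E)=k(E_*)+k'(E-E_*)+O\big(\delta^{-1-o(1)}|E-E_*|^2\big)\qquad(|E-E_*|\le\delta/2). \tag{C5}$$

Since $\Sigma$ is assumed real, $L=g$ is positive and harmonic in the upper half-plane. Harnack's inequality gives $L(E_*+i\delta^2)\ge\delta^2L(E_*+i)$. On the other hand, Eq. (C4) gives $L\le|\mathrm{Im}\,k|+\delta^q$. By Eq. (C5), $|k'|$ is therefore bounded below as $n\to\infty$.

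*Step 3: two resonances.* By the discrepancy bound, there are positive integers $m_\pm\le\delta^{-d}$, with $d$ depending only on $\beta$, such that

$$m_\pm\omega\equiv k_*\pm\xi_\pm\delta^3\pmod{2\pi},\qquad1\le\xi_\pm\le2 .$$

Put $\zeta_\pm(E)=k(E)-k_*\mp\xi_\pm\delta^3$ and

$$U^\pm=\{E:\ |E-E_*|<\delta^2,\ |\zeta_\pm(E)|<\delta^4\}.$$

By Eq. (C5) and Rouché's theorem, $\zeta_\pm$ has a zero in $U^\pm$. Also $|\zeta_\pm|=\delta^4$ on the boundary of $U^\pm$, and

$$k'(E-E_*)=\pm\xi_\pm\delta^3\,[1+o(1)]\qquad(E\in U^\pm). \tag{C6}$$

Fix a sign and conjugate Eq. (C4) by $e^{im_\pm x\sigma_z}$. The constant part becomes $D_0=e^{i\zeta_\pm\sigma_z}$. At width $h_0=\delta^d$, the error is at most $\epsilon_0=\mathrm{const}\cdot\delta^q$. Set $\iota=1/(30\sigma)$ and choose $q>d/\iota$, so that $h_0\ge\epsilon_0^\iota$.

*Step 4: iteration.* Define

$$\epsilon_{l+1}=\epsilon_l^{3/2},\qquad K_l=\epsilon_l^{-2\iota},\qquad h_{l+1}=h_l-2^{-l-2}h_0 .$$

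Given the constant part $D_l(E)$, let $\Delta_l=\mathrm{tr}\,D_l-2$ and

$$U_l=\{E\in U_{l-1}:|\Delta_l|<\epsilon_l^{1/2}\},\qquad U_{-1}=U^\pm .$$

We show by induction that the error is at most $\epsilon_l$ at width $h_l$, that $\overline{U_l}\subset U_{l-1}$, and that $\Delta_l$ has a zero in $U_l$. This holds for $l=0$ because $\Delta_0=2\cos\zeta_\pm-2$ and $q>16$.

On $U_l$ the eigenvalues of $D_l$ are $1+O(\epsilon_l^{1/4})$. For $0<|j|\le K_l$, the three eigenvalues of the map (C1) then have modulus at least $\kappa K_l^{-\sigma}=\kappa\epsilon_l^{1/15}$. Cramer's rule gives $\Lambda=O(\epsilon_l^{-1/5})$. For small $\epsilon_0$ we also have $K_l(h_l-h_{l+1})\ge|\ln\epsilon_l|$.

Equation (C2) now bounds the new error by $\epsilon_{l+1}$ and gives $D_{l+1}-D_l=O(\epsilon_l)$. In particular the bound $\|D_l\|\le3$ persists.

Consider the compact set $\{E\in U_l:|\Delta_l|\le\epsilon_l^{1/2}/2\}$. It contains $U_{l+1}$. On its boundary $|\Delta_{l+1}|\ge\epsilon_l^{1/2}/3$, while $\Delta_{l+1}=O(\epsilon_l)$ at a zero of $\Delta_l$. By the minimum modulus principle, $\Delta_{l+1}$ has a zero in this set. This completes the induction.

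*Step 5: the contradiction.* For each sign choose $E^\pm\in\bigcap_lU_l$. At this energy the conjugations converge at width $h_0/2$, and they reduce $A$ to a constant matrix of trace 2. So $L(E^\pm)=0$, whence $E^\pm$ lies in $\Sigma$ and is real.

A fixed vector of the constant matrix gives a solution $t_j\psi_j=u(x_j)$, with $u$ nonzero, analytic and $2\pi$-periodic. The Fourier coefficients of $u/\tau$ form a nonzero decaying solution of Eq. (4) at $k=0$.

By Eq. (C6), the real numbers $E^+-E_*$ and $E^--E_*$ have opposite signs. One of $E^\pm$ thus lies in $(-E_*,E_*)$, which contradicts Sec. B. Hence $\Sigma$ is not real.

Finally, if $\mu$ were supported on the real line, $g$ would be harmonic and therefore positive in both half-planes. Then $\Sigma$ would be real. So $\int|\mathrm{Im}\,E|\,d\mu>0$.

### D. Mapping to the quantum walk

Let $\gamma<V$. The walk of Ref. [8] is $SQ$, where

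$$S=\lambda_1e^{-i\hat p\sigma_z}-i\lambda_1'\sigma_y,\qquad Q=\lambda_2e^{-i\hat x\sigma_y}+i\lambda_2'\sigma_z .$$

Make the gauge change $\hat p\to\hat p+\pi/2$ and the phase shift $\hat x\to\hat x-\pi/2$. The spin rotation $(\sigma_x,\sigma_y,\sigma_z)\to(-\sigma_y,-\sigma_z,\sigma_x)$ then takes $\sigma_xS$ to $\Gamma_1$ and $Q\sigma_x$ to $\Gamma_2$. So $W$ is equivalent to that walk at phase $2\pi\theta=\varphi-\pi/2$.

We now use the standard reduction of a product of two reflections [22]. The operator $(W+W^\dagger)/2$ commutes with $\Gamma_1$. On the subspace $\Gamma_1=1$ it equals the compression of $\Gamma_2$. Explicitly,

$$\Gamma_1=2\xi\xi^\dagger-1,\qquad \xi(p)=\frac1{\sqrt{2V}}\begin{pmatrix}\sqrt{b_+}\\e^{i\chi}\sqrt{b_-}\end{pmatrix},\qquad\Gamma_2=\frac1R\begin{pmatrix}t&\gamma e^{i\hat x}\\\gamma e^{-i\hat x}&-t\end{pmatrix},$$

where $\chi(p)=\arctan(\gamma\sin p/a)$. Hence

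$$h_\varphi:=E_*\,\xi^\dagger\Gamma_2\,\xi=2t\cos\hat p+\Big[\sqrt{b_+(\hat p)}\;e^{i\hat x}\,e^{i\chi(\hat p)}\sqrt{b_-(\hat p)}+\mathrm{H.c.}\Big].$$

The reflection $j\to-j$ combined with $\sigma_y$ changes the signs of both $\Gamma_i$ and of $\varphi$. The block $\Gamma_1=-1$ is therefore equivalent to $h_{-\varphi}$, which gives Eq. (13).

Compare $h_\varphi$ with Eq. (3), using $e^{i\hat x}G(\hat p)=G(\hat p-\omega)e^{i\hat x}$. Both hopping terms of $G^{-1}HG$ agree with those of $h_\varphi$ if

$$\ln G(p+\omega)-\ln G(p)=\tfrac12\ln\frac{b_+(p+\omega)}{b_-(p)}-i\chi(p). \tag{D1}$$

The right side is analytic. Its mean is zero, because $b_-(p)=b_+(p+\pi)$ and $\chi$ is odd. For Diophantine $\beta$, dividing its Fourier coefficients by $e^{ij\omega}-1$ gives an analytic $\ln G$.

The operators $G(\hat p)^{\pm1}$ and $\xi(\hat p)$ are then convolutions with exponentially decaying kernels. They preserve exponential decay, and $G$ maps an orthonormal eigenbasis of $h_\varphi$ to a Riesz eigenbasis of $H$. The map $e^{i\vartheta}\mapsto E_*\cos\vartheta$ preserves spectral type. This justifies the three imported statements.

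For general irrational $\beta$, solve Eq. (D1) with its right side truncated to $n$ harmonics. The solutions $G_n$ satisfy $G_n^{-1}HG_n\to h_\varphi$ and $G_nh_\varphi G_n^{-1}\to H$ in norm. Invertibility is an open condition, so $H$ and $h_\varphi$ have the same spectrum. Thus $\Sigma=E_*\,\mathrm{Re}\,\mathrm{spec}\,W$.

### E. Bandwidth

Let $0<\lambda_i<1$ and $\theta_i=\arcsin\lambda_i$. Comparing even and odd sectors is the method of Ref. [6] for rational frequencies. The four reflection traces used below are known from the theory of rotation algebras [23]. We combine them with Parseval's identity, directly at irrational $\beta$.

*Reflection traces.* For $\nu,\nu'\in\{0,1\}$, take $\varphi=\nu'\pi-\nu\omega/2$. Let $\mathcal R$ be the reflection $j\to\nu-j$ combined with $\sigma_y$. It commutes with $W$. Let $T_{\nu\nu'}(n)$ be the sum of the diagonal entries of $\mathcal RW^n$, of which only finitely many are nonzero.

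Write $W^n=\sum_{l,m}X_{lm}e^{i(l\hat p+m\hat x)}$, a finite sum with $2\times2$ coefficients, where

$$(e^{i(l\hat p+m\hat x)}\psi)_j=e^{im(x_j+l\omega/2)}\psi_{j+l}.$$

Only entries with $2j+l=\nu$ contribute to the trace. With congruences taken modulo 2,

$$T_{\nu\nu'}(n)=\sum_{l\equiv\nu}\sum_m(-1)^{m\nu'}\,\mathrm{tr}(\sigma_yX_{lm}),$$

and therefore

$$\sum_{\nu,\nu'}|T_{\nu\nu'}(n)|^2=2\sum_{\nu,\nu'}\Big|\sum_{l\equiv\nu,\;m\equiv\nu'}\mathrm{tr}(\sigma_yX_{lm})\Big|^2 . \tag{E1}$$

Let $W^\sharp$ be the walk with $\lambda_1,\lambda_2$ exchanged and frequency $-\beta$. The exchange $\hat x\leftrightarrow\hat p$, combined with $(\sigma_x,\sigma_y,\sigma_z)\to(\sigma_z,-\sigma_y,\sigma_x)$, is a $C^*$-isomorphism taking $W$ to $W^{\sharp\dagger}$. So the two spectra have the same length. The right side of Eq. (E1) is symmetric in $l$ and $m$, so it has the same value for $W$ and $W^\sharp$.

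*Half-line problem.* Write $W=(i\Gamma_1\sigma_x)(-i\sigma_x\Gamma_2)$ and rotate $(\sigma_x,\sigma_y,\sigma_z)\to(\sigma_z,-\sigma_x,-\sigma_y)$. The two factors become

$$\begin{pmatrix}i\lambda_1'&\lambda_1e^{i\hat p}\\\lambda_1e^{-i\hat p}&i\lambda_1'\end{pmatrix},\qquad-i\lambda_2\cos\hat x+\lambda_2'\sigma_x+\lambda_2\sin\hat x\,\sigma_y .$$

Order the basis as $\dots,(j,-),(j,+),(j+1,-),\dots$. The factors are then two staggered layers of $2\times2$ unitary blocks. Up to phases of the basis vectors, this is the almost periodic Cantero–Moral–Velázquez (CMV) matrix of Ref. [8].

Up to a sign, $\mathcal R$ reverses the order of the basis, and it commutes with each layer. The block at the center of the reflection is $i\alpha+\sqrt{1-\alpha^2}\,\sigma_x$, where

$$|\alpha|=\sin\theta_2\quad(\nu=0),\qquad\alpha=\cos\theta_1\quad(\nu=1). \tag{E2}$$

In the even and odd sectors this block becomes the number $\eta_\pm=i\alpha\pm\sqrt{1-\alpha^2}$. The sector operators $W_\pm$ are thus half-line unitaries that differ by rank one.

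Let $w(z)$ be the reflection amplitude of the half-line, that is, the generating function of first returns to its end. It maps the unit disc into itself, and $w(0)=0$. The rank-one determinant formula gives

$$\ln\frac{1-\eta_+w(z)}{1-\eta_-w(z)}=-\sum_{n\ge1}\frac{z^n}n\,\mathrm{Tr}(W_+^n-W_-^n), \tag{E3}$$

and $|\mathrm{Tr}(W_+^n-W_-^n)|=|T_{\nu\nu'}(n)|$.

Let $\mathcal Z$ be the subset of the unit circle on which the Lyapunov exponent of $W$ vanishes. We use Kotani theory for almost periodic CMV matrices, in the form valid at every phase [24,25]. It states the following.

- Almost everywhere outside $\mathcal Z$, the reflection amplitude has modulus one.
- Almost everywhere on $\mathcal Z$, the matrix is reflectionless: the reflection amplitudes on the two sides of a cut are complex conjugates.

Cut just to the right of the central block. By mirror symmetry, the amplitude of the left side is $i\alpha+(1-\alpha^2)w/(1-i\alpha w)$. Equating it to $\bar w$ gives

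$$\alpha(1+|w|^2)+2\,\mathrm{Im}\,w=0\qquad\text{almost everywhere on }\mathcal Z. \tag{E4}$$

This is the hyperbolic geodesic joining $\bar\eta_+$ and $\bar\eta_-$.

*Parseval's identity.* Let $\Omega$ be the bounded harmonic function on the disc with boundary values $+1$ and $-1$ on the two arcs between $\bar\eta_\pm$. It vanishes on the geodesic (E4), and

$$|\Omega(0)|=\frac2\pi\arcsin|\alpha|,\qquad\Omega(w)-\Omega(0)=\pm\frac2\pi\,\mathrm{Im}\ln\frac{1-\eta_+w}{1-\eta_-w}.$$

The function $w(z)$ takes the boundary values $\bar\eta_\pm$ only on a null set. So, almost everywhere on the circle, $\Omega(w(z))^2$ equals $0$ on $\mathcal Z$ and $1$ outside it. Parseval's identity and Eq. (E3) give

$$1-\frac{|\mathcal Z|}{2\pi}=\frac4{\pi^2}\arcsin^2|\alpha|+\frac2{\pi^2}\sum_{n\ge1}\frac{|T_{\nu\nu'}(n)|^2}{n^2}.$$

Summing over the four reflections and using Eq. (E2), we obtain

$$4-\frac{2|\mathcal Z|}\pi=\frac8{\pi^2}\Big[\theta_2^2+\Big(\frac\pi2-\theta_1\Big)^2\Big]+\frac2{\pi^2}\sum_{n\ge1}\sum_{\nu,\nu'}\frac{|T_{\nu\nu'}(n)|^2}{n^2}.$$

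The same identity holds for $W^\sharp$ with $\theta_1\leftrightarrow\theta_2$, and by Eq. (E1) the last term is unchanged. Subtracting the two identities gives

$$|\mathcal Z|-|\mathcal Z^\sharp|=4(\theta_1-\theta_2).$$

By Corollary 2.10 of Ref. [8], the exponent of $W$ on its spectrum is

$$\max\Big\{0,\ \ln\frac{\lambda_2(1+\lambda_1')}{\lambda_1(1+\lambda_2')}\Big\}.$$

Off the spectrum it is positive. For $\lambda_1>\lambda_2$ we thus have $\mathcal Z=\mathrm{spec}\,W$ and $\mathcal Z^\sharp=\emptyset$. For $\lambda_1<\lambda_2$ the roles are reversed. For $\lambda_1=\lambda_2$ the spectrum has measure zero by Theorem 2.2(d) of Ref. [8]. This proves Eq. (14).

Finally, $\Gamma_1W\Gamma_1=W^\dagger$, so $\mathrm{spec}\,W$ is symmetric under complex conjugation. The substitution $E=E_*\cos\vartheta$ gives Eq. (15).
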